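\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks,hypertexnames=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\Abs}{\|}{\|}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
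\newcommand{\CS}{\mathrm{CS}}
\newcommand{\PHYM}{$\mathbf{P}$HYM}

\title{A short construction of Hermitian Yang--Mills metrics\\ over asymptotically cylindrical K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Jacob and Walpuski:
  a reflexive sheaf over an asymptotically cylindrical K\"ahler manifold which is $\mu$--stable at infinity carries an asymptotically translation-invariant projectively Hermitian Yang--Mills metric with locally square-integrable curvature.
  Both the $C^0$ estimate and the exponential decay come from one differential inequality.
  It bounds the Dirichlet energy of $h/\tr h$, where $h$ relates the solution to a reference metric, by the $L^1$ norm of the mean curvature of the reference metric.
  As a result, sheaves are no harder to treat than bundles.
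\end{abstract}

{\small\noindent
\textbf{Keywords:} \textit{Hermitian Yang--Mills metrics, reflexive sheaves, cylindrical ends, Dirichlet problem}\\
\textbf{MSC2020:} 53C07; 32Q15}

\section{Introduction}

This note gives a direct construction of projectively Hermitian Yang--Mills (\PHYM) metrics on reflexive sheaves over K\"ahler manifolds with a cylindrical end.

Over a compact K\"ahler manifold, stable bundles have \PHYM{} metrics by the work of Narasimhan and Seshadri \cite{NS}, Donaldson \cite{Don85}, and Uhlenbeck and Yau \cite{UY}.
Bando and Siu \cite{BS} extended this to reflexive sheaves.
Over complete non-compact manifolds, Bando \cite{Ban}, Ni and Ren \cite{NR}, and Ni \cite{Ni} obtained existence theorems by using solutions of the Poisson equation as barriers.
On a cylindrical end these barriers grow linearly, and stability has to be brought in.
S\'a Earp \cite{SE} did so for bundles over asymptotically cylindrical Calabi--Yau $3$--folds, with a view towards $G_2$--instantons.
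The general case is due to Jacob and Walpuski \cite{JW}.

\paragraph{Main result}

We reprove their theorem; the terminology is explained in Section~\ref{Sec_ACyl}.

\begin{theorem}[{\cite[Theorem 1.1]{JW}}]
  \label{Thm_Main}
  Suppose that $\sE$ is a reflexive sheaf over an asymptotically cylindrical K\"ahler manifold $V$ with cross-section $D$, and that $\sE$ is asymptotic to a $\mu$--stable vector bundle $\sE_D$ over $D$.
  Then $\sE$ has an asymptotically translation-invariant Hermitian metric $H$ such that
  \[
    K_H := i\Lambda F_H - \frac{\tr(i\Lambda F_H)}{\rk\sE}\,\id_\sE = 0
    \quad\text{and}\quad
    \abs{F_H}\in L^2_\loc(V).
  \]
\end{theorem}

\begin{remark}
  In \cite{JW} the end of $V$ is also required to fibre holomorphically over a half-cylinder.
  We do not need this.
  The theorem asserts convergence at some exponential rate, and we make no attempt to optimise that rate.
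\end{remark}

\paragraph{Proof idea}

We fix a reference metric $H_0$ which is \PHYM{} at infinity, and solve the Dirichlet problem on larger and larger truncations of $V$, after blowing up the singularities of $\sE$.
Write a solution as $H_0h$ with $\det h=1$, and set $r:=\rk\sE$.
The usual inequality for $\Delta\log\tr h$ (see \cite[p.~13]{Siu} and \cite[Lemma 3.1]{Sim}) is obtained by discarding a non-negative term.
We keep that term and find
\[
  \Delta u+\abs{\nabla_{H_0}p}^2\le 2\abs{K_{H_0}},
  \qquad\text{where}\quad
  u:=\log\frac{\tr h}{r},\quad p:=\frac{h}{\tr h}.
\]
Integration bounds the energy of $p$ by $2\Abs{K_{H_0}}_{L^1}$, with no prior knowledge of $h$.
Since $\sE_D$ is simple, trace-free endomorphisms satisfy a linear Poincar\'e inequality on the end.
Wherever $u>1$, the trace-free part of $p$ has a definite size.
So this can happen only on a part of the end of bounded volume, and the $C^0$ estimate follows from the mean value inequality.
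Multiplying the same inequality by a cut-off function gives exponential decay.
The region where the blow-up degenerates enters these estimates only through $\Abs{K_{H_0}}_{L^1}$, which is trivially bounded.

\paragraph{Relation with earlier work}

The proof in \cite{JW} runs a continuity method in weighted H\"older spaces.
Its $C^0$ estimate combines a barrier, the properness of the Donaldson functional on the slices of the end, and a Chern--Weil identity.
Sheaves require a second limit and uniform Poincar\'e inequalities on degenerating blow-ups.
Here the $C^0$ estimate needs none of these tools, and there is only one limit.
Apart from textbook material we use three theorems, stated in Section~\ref{Sec_Background}.
Two of them are also used in \cite{JW}.
The third is Donaldson's solution of the Dirichlet problem, which holds for every bundle and provides no estimate uniform in the domain.

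Exhaustion by Dirichlet problems is a standard device; see \cite{NR,Ni}.
Mochizuki \cite{Moc} and Zhang \cite{Zha} combine it with stability conditions for bundles.
They obtain their $C^0$ estimates by Simpson's argument \cite{Sim}, which passes through weakly holomorphic subbundles.
The blow-up, and the Chern--Weil argument for the $L^2$ bound on the curvature, are due to Bando and Siu \cite{BS} and are also used in \cite{JW}.
The idea of deriving decay from the Poincar\'e inequality on $\sE_D$ is taken from \cite{JW}, which follows \cite{HHN}.
To our knowledge, what is new is the energy bound for $p$ and the $C^0$ estimate drawn from it.

\paragraph{Conventions}

The manifolds $V$ and $D$ are connected, and $n:=\dim_{\mathbf C}V$.
On functions, $\Delta=\rd^*\rd=2i\Lambda\delbar\del$.
Endomorphisms are measured in the Hilbert--Schmidt norm, and $\xi^\circ$ is the trace-free part of $\xi$.
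The letter $c$ stands for positive constants determined by the data fixed in Section~\ref{Sec_Approx}.
They are independent of the parameters $j$ and $L$, and any further dependence is shown by a subscript.
The notation $x\lesssim y$ means $x\le cy$.

\section{ACyl K\"ahler manifolds}
\label{Sec_ACyl}

This section fixes the terminology and records the results we quote.

\subsection{Asymptotic conditions}

Let $D$ be a compact K\"ahler manifold.
Give the cylinder $(1,\infty)\times S^1\times D$, with coordinates $\ell$ and $\theta$ on the first two factors, the product K\"ahler structure $(g_\infty,I_\infty)$.
We say that a tensor on the cylinder \textbf{decays} if there is a $\delta>0$ such that the tensor and each of its covariant derivatives are $O(e^{-\delta\ell})$.

\begin{definition}
  A K\"ahler manifold $(V,g,I)$ is \textbf{asymptotically cylindrical (ACyl)} with cross-section $D$ if the complement of a compact subset is identified with the cylinder in such a way that $g-g_\infty$ and $I-I_\infty$ decay.
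\end{definition}

Let $\omega$ be the K\"ahler form.
Extend $\ell$ smoothly to $V$, with values in $[0,1]$ on the compact subset, and put $V_L:=\{\ell\le L\}$.

\begin{definition}
  Let $\sE$ be a reflexive sheaf over $V$, and let $S$ be the set where it is not locally free.
  Let $\sE_D$ be a holomorphic vector bundle over $D$, and let $\sE_\infty$ be its pullback to the cylinder.
  We call $\sE$ \textbf{asymptotic} to $\sE_D$ if $S$ is compact and, outside a compact set, $\sE$ is smoothly identified with $\sE_\infty$ so that the coefficients of $\delbar_\sE-\delbar_{\sE_\infty}$ decay.

  A \textbf{Hermitian metric} $H$ on $\sE$ is a smooth Hermitian metric on $\sE|_{V\setminus S}$.
  It is \textbf{asymptotically translation-invariant} if $H-H_\infty$ decays, where $H_\infty$ is the pullback of some metric on $\sE_D$.
  It is \textbf{\PHYM} if $K_H=i\Lambda F_H^\circ$ vanishes, where $F_H$ is the curvature of the Chern connection $\nabla_H$.
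\end{definition}

Consider two metrics $H_0$ and $H=H_0h:=H_0(h\,\cdot,\cdot)$ with $\det h=1$.
Write $\nabla_0=\del_0+\delbar$ for $\nabla_{H_0}$.
Then $T:=\nabla_H-\nabla_0=h^{-1}\del_0h$ is trace-free, and
\begin{equation}
  \label{Eq_Change}
  F_H-F_{H_0}=\delbar T,
  \qquad
  K_H-K_{H_0}=i\Lambda\delbar T.
\end{equation}
Multiplying $H$ by a positive function changes neither $F_H^\circ$ nor the metric induced on endomorphisms.

\subsection{Background results}
\label{Sec_Background}

\begin{theorem}[Donaldson, Uhlenbeck--Yau \cite{Don85,UY}]
  \label{Thm_DUY}
  A $\mu$--stable vector bundle over a compact K\"ahler manifold has a \PHYM{} metric.
\end{theorem}

\begin{theorem}[{Donaldson \cite[Theorem 1]{Don92}}]
  \label{Thm_Dirichlet}
  Let $X$ be a compact connected K\"ahler manifold with non-empty smooth boundary, and let $H_0$ be a Hermitian metric on a holomorphic vector bundle over $X$.
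  There is a Hermitian metric $H$, smooth up to the boundary, with $\Lambda F_H=0$ on $X$ and $H=H_0$ on $\del X$.
\end{theorem}

\begin{theorem}[{Hironaka \cite{Hir}; see also \cite[Theorem 1.10]{BM}}]
  \label{Thm_Hironaka}
  Consider a non-zero coherent ideal sheaf with compact zero set on a connected complex manifold.
  It becomes locally principal after finitely many blow-ups along compact submanifolds lying over its zero set.
\end{theorem}

We also use the \textbf{mean value inequality} in the following form \cite[Theorem 9.20]{GT}.
If $v\ge0$ is a $C^{1,1}$ function on a coordinate ball $B_{2\rho}$ and $\Delta v\le M(1+v)$ almost everywhere, then for every $\alpha>0$
\begin{equation}
  \label{Eq_MeanValue}
  \sup_{B_\rho}v\le C\Big(1+\int_{B_{2\rho}}v^\alpha\Big)^{1/\alpha}.
\end{equation}
Here $C$ depends only on $\alpha$, $M$, $\rho$, and bounds for the metric on the ball.

\section{The approximation scheme}
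\label{Sec_Approx}

From now on $V$ and $\sE$ are as in Theorem~\ref{Thm_Main}.
We begin with the standard replacement of $\sE$ by a vector bundle; cf.~\cite{BS}.
If $S=\emptyset$, one can take $\tilde V=V$ and $\tilde\omega=\omega$.

\begin{prop}
  There are a K\"ahler manifold $(\tilde V,\tilde\omega)$, a proper holomorphic map $\sigma\colon\tilde V\to V$, and a holomorphic vector bundle $\tilde\sE$ over $\tilde V$ with the following properties.
  Over $V\setminus S$, the map $\sigma$ is biholomorphic and identifies $\tilde\sE$ with $\sE$.
  Outside a compact set, $\tilde\omega=\sigma^*\omega$.
\end{prop}

\begin{proof}
  We use Fitting ideals as in Lipman \cite{Lip}.
  Locally, $\sE$ is the cokernel of a matrix $\sO^a\to\sO^b$.
  The minors of size $b-r$ generate a globally defined ideal sheaf with zero set $S$.
  Let $\sigma$ be the result of applying Theorem~\ref{Thm_Hironaka} to this ideal, and set $\tilde\sE:=\sigma^*\sE/\text{torsion}$.
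  Near each point of $\tilde V$, one of the pulled back minors divides all the others.
  By Cramer's rule, $r$ of the $b$ generators then suffice to generate $\tilde\sE$.
  Since $\tilde\sE$ has rank $r$, it is locally free.
  Finally, the blow-up of a K\"ahler manifold along a compact submanifold has a K\"ahler form which equals the original one outside a compact set \cite[proof of Proposition 3.24]{Voi}.
\end{proof}

We regard $V\setminus S$ as a subset of $\tilde V$ and put $\tilde V_L:=\sigma^{-1}(V_L)$.
For integers $j\ge1$ define K\"ahler forms on $\tilde V$ by
\[
  \omega_j:=(1-j^{-1})\,\sigma^*\omega+j^{-1}\tilde\omega.
\]
Let $H_\infty$ be the pullback of a \PHYM{} metric $H_D$ on $\sE_D$, given by Theorem~\ref{Thm_DUY}.
Fix any smooth metric $H_0$ on $\tilde\sE$ which equals $H_\infty$ outside a compact set.
Write $K_j$ for $K_{H_0}$ computed with respect to $\omega_j$.

Choose $L_0\ge2$ so large that $S\subset V_{L_0-1}$, and that $\omega_j=\omega$ and $H_0=H_\infty$ on $\{\ell\ge L_0\}$.
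There we have $\nabla_0-\nabla_{H_\infty}=\beta-\beta^*$ with $\beta:=\delbar_\sE-\nabla_{H_\infty}^{0,1}$, types being taken with respect to $I$.
Thus $\nabla_0-\nabla_{H_\infty}$ decays.
Let $\delta>0$ be a common decay rate for this tensor, $g-g_\infty$, and $I-I_\infty$.

Outside any neighbourhood of $S$, the forms $\omega_j$ are uniformly equivalent to $\omega$, and the geometry of $(\omega_j,H_0)$ is bounded to all orders, uniformly in $j$.
Local elliptic estimates therefore hold there with uniform constants.
The only global information we need is the following.

\begin{prop}
  \label{Prop_Reference}
  If $L_0$ is sufficiently large, then:
  \begin{enumerate}
  \item
    We have $\abs{K_j}\lesssim e^{-\delta\ell}$ on $V\setminus V_{L_0}$, and $\int_{\tilde V}\abs{K_j}\,\omega_j^n\le c$.
  \item
    For $L\ge L_0$, every compactly supported, trace-free, Lipschitz section $\xi$ of $\End\tilde\sE$ satisfies
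    \begin{equation}
      \label{Eq_Poincare}
      \int_{V\setminus V_L}\abs{\xi}^2\lesssim\int_{V\setminus V_L}\abs{\nabla_0\xi}^2.
    \end{equation}
  \end{enumerate}
\end{prop}

\begin{proof}
  The pointwise bound holds because $H_\infty$ is \PHYM{} on the product cylinder.
  On the compact set $\tilde V_{L_0}$, the forms $K_j\,\omega_j^n=n\,iF^\circ_{H_0}\wedge\omega_j^{n-1}$ are bounded independently of $j$.
  This proves (1).

  Stable bundles are simple, so $\sE_D$ has no non-zero parallel trace-free endomorphism.
  Hence the lowest eigenvalue of $\nabla_{H_D}^*\nabla_{H_D}$ on trace-free endomorphisms is positive.
  Apply this on each copy of $D$ and integrate over $(L,\infty)\times S^1$.
  In the norm of $L^2(V\setminus V_L)$ we get
  \[
    \Abs{\xi}\lesssim\Abs{\nabla_{H_\infty}\xi}\lesssim\Abs{\nabla_0\xi}+e^{-\delta L}\Abs{\xi}.
  \]
  For large $L_0$ the last term can be absorbed.
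\end{proof}

Fix such an $L_0$.
For $j\ge L_0+2$, apply Theorem~\ref{Thm_Dirichlet} on $(\tilde V_j,\omega_j)$, and multiply the solution by the positive function which makes its determinant equal to that of $H_0$.
The result is a metric $H_j=H_0h_j$ with
\begin{equation}
  \label{Eq_Dirichlet}
  K_{H_j}=0 \ \text{ with respect to }\omega_j,
  \qquad
  \det h_j=1,
  \qquad
  h_j|_{\del\tilde V_j}=\id.
\end{equation}
We extend $h_j$ by $\id$ to a Lipschitz endomorphism over all of $\tilde V$.

\section{A priori estimate}

The convergence of the metrics $H_j$ will follow from the next proposition, whose proof occupies this section.

\begin{prop}
  \label{Prop_APriori}
  There is a $\gamma>0$ such that, for every open neighbourhood $U$ of $S$ and every $k\ge0$,
  \[
    \abs{\nabla_0^k(h_j-\id)}\le c_{k,U}\,e^{-\gamma\ell}
    \quad\text{on } V_{j-1}\setminus U.
  \]
\end{prop}

Throughout the section, norms, integrals, $\Lambda$, and $\Delta$ refer to $\omega_j$ and $H_0$.
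We abbreviate
\[
  h:=h_j,\qquad u:=\log\frac{\tr h}{r},\qquad p:=\frac{h}{\tr h}.
\]
The endomorphism $p$ is self-adjoint and positive with $\tr p=1$, so $p\le\id$ and $\abs{p}\le1$.
Both $u$ and $p^\circ=p-\id/r$ vanish outside $\tilde V_j$.
Since $\det h=1$, we have $u\ge0$.
Along $\del\tilde V_j$ we have $r\,\rd u=\tr\nabla_0h=\rd\log\det h=0$.
Hence $u$ is a compactly supported $C^{1,1}$ function on $\tilde V$, and we may integrate by parts without boundary terms.

\subsection{The differential inequality}

\begin{prop}
  Almost everywhere on $\tilde V$,
  \begin{gather}
    \label{Eq_Key}
    \Delta u+\abs{\nabla_0p}^2\le2\abs{K_j}, \\
    \label{Eq_Algebra}
    \min\{u,1\}\le4r^2\abs{p^\circ}^2.
  \end{gather}
\end{prop}

\begin{proof}
  Outside $\tilde V_j$ there is nothing to prove.
  On $\tilde V_j$, the form $T=h^{-1}\del_0h$ satisfies
  \begin{equation}
    \label{Eq_T}
    \tr(pT)=\del u
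    \quad\text{and}\quad
    T=p^{-1}\del_0p+\del u\cdot\id.
  \end{equation}
  Apply $\delbar$ to the first identity, and use the second together with $\tr\delbar p=0$.
  This gives
  \[
    \delbar\del u=\tr(\delbar p\wedge p^{-1}\del_0p)+\tr(p\,\delbar T).
  \]
  Now apply $2i\Lambda$.
  Since $\delbar p=(\del_0p)^*$, and $i\Lambda\delbar T=-K_j$ by \eqref{Eq_Change} and \eqref{Eq_Dirichlet}, we obtain
  \[
    \Delta u=-2\abs{p^{-1/2}\del_0p}^2-2\tr(pK_j).
  \]
  From $p\le\id$ we get $2\abs{p^{-1/2}\del_0p}^2\ge2\abs{\del_0p}^2=\abs{\nabla_0p}^2$.
  From $\abs{p}\le1$ we get $\abs{\tr(pK_j)}\le\abs{K_j}$.
  This proves \eqref{Eq_Key}.

  The inequality \eqref{Eq_Algebra} is clear if $\abs{rp^\circ}\ge1/2$.
  Otherwise the eigenvalues $x_1,\dots,x_r$ of $rp^\circ$ lie in $[-1/2,1/2]$, where $\log(1+x)\ge x-x^2$.
  They sum to zero, and $\id+rp^\circ=e^{-u}h$ has determinant $e^{-ru}$.
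  Therefore
  \[
    ru=-\sum_a\log(1+x_a)\le\sum_ax_a^2=r^2\abs{p^\circ}^2. \qedhere
  \]
\end{proof}

\subsection{A priori \texorpdfstring{$C^0$}{C0} estimate}

\begin{prop}
  \label{Prop_C0}
  We have $\int_{\tilde V}\abs{\nabla_0p}^2\le c$.
  For every open neighbourhood $U$ of $S$, we have $u\le c_U$ on $V\setminus U$.
\end{prop}

\begin{proof}
  The proof has three steps.
  Set $w:=(1+u)^{1/4}$.

  \setcounter{step}{0}
  \begin{step}
    We have $\int_{\tilde V}\abs{\nabla_0p}^2+\abs{\rd w}^2\le c$.
  \end{step}

  As is usual for equations with $L^1$ data \cite{BG}, we test with a bounded increasing function of $u$.
  Multiply \eqref{Eq_Key} by $\phi:=2-(1+u)^{-1/2}$, which takes values in $[1,2]$.
  Since $\langle\rd\phi,\rd u\rangle=8\abs{\rd w}^2$, integration by parts and Proposition~\ref{Prop_Reference} give
  \[
    \int_{\tilde V}8\abs{\rd w}^2+\abs{\nabla_0p}^2\le4\int_{\tilde V}\abs{K_j}\le c.
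  \]

  \begin{step}
    The set $\{u>1\}\setminus\tilde V_{L_0}$ has volume at most $c_0$, a constant independent of $j$.
  \end{step}

  By \eqref{Eq_Algebra}, \eqref{Eq_Poincare}, and Step~1,
  \[
    \int_{V\setminus V_{L_0}}\min\{u,1\}
    \lesssim\int_{V\setminus V_{L_0}}\abs{p^\circ}^2
    \lesssim\int_{V\setminus V_{L_0}}\abs{\nabla_0p}^2
    \le c.
  \]

  \begin{step}
    We have $u\le c_U$ on $V\setminus U$.
  \end{step}

  Fix $R\ge3$ so that each $Z_L:=\{L<\ell<L+R\}$ with $L\ge L_0$ has volume at least $c_0+1$.
  Let $\Omega\Subset V\setminus S$ be a connected smooth domain which contains some $Z_L$.
  By Step~1 and the Poincar\'e inequality for functions on $\Omega$, the mean value $\bar w$ of $w$ satisfies $\Abs{w-\bar w}_{L^2(\Omega)}\le c_\Omega$.
  By Step~2, $w\le2$ on a subset of $\Omega$ of volume at least one, so $\bar w\le2+c_\Omega$.
  Consequently,
  \[
    \int_\Omega u^{1/2}\le\int_\Omega w^2\le c_\Omega.
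  \]
  Moreover, $\Delta u\le c_\Omega$ on $\Omega$ by \eqref{Eq_Key}.
  Thus \eqref{Eq_MeanValue} with $\alpha=1/2$ bounds $u$ on each compact subset of $\Omega$, independently of $j$.

  For $\Omega=Z_L$ and the compact subset $\{L+1\le\ell\le L+2\}$, the constants are independent of $L$, because $V$ is ACyl.
  This bounds $u$ on $\{\ell\ge L_0+1\}$.
  The set $V_{L_0+1}\setminus U$ is compact and $V\setminus S$ is connected, so one more domain $\Omega$ covers the rest.
\end{proof}

\subsection{Decay estimate}

\begin{proof}[Proof of Proposition~\ref{Prop_APriori}]
  Apply Proposition~\ref{Prop_C0} with a smaller neighbourhood of $S$, and then the interior estimate of Proposition~\ref{Prop_Interior}.
  This gives
  \begin{equation}
    \label{Eq_Ck}
    \abs{\nabla_0^kh}\le c_{k,U}\quad\text{on }V_{j-1}\setminus U.
  \end{equation}
  It remains to establish the decay on $V\setminus V_{L_0}$.
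  There $u\le c$, so \eqref{Eq_Algebra} and the identity $h=e^u(\id+rp^\circ)$ imply
  \begin{equation}
    \label{Eq_Comparison}
    u\lesssim\abs{p^\circ}^2
    \quad\text{and}\quad
    \abs{h-\id}\lesssim\abs{p^\circ}.
  \end{equation}

  \setcounter{step}{0}
  \begin{step}
    For some $\gamma>0$ and all $L\ge L_0$, we have $m(L):=\int_{V\setminus V_L}\abs{p^\circ}^2\lesssim e^{-4\gamma L}$.
  \end{step}

  This is a hole-filling argument.
  By \eqref{Eq_Poincare} and Proposition~\ref{Prop_C0}, $m(L_0)\le c$.
  Choose a function $\chi\colon\tilde V\to[0,1]$ which vanishes on $\tilde V_L$, equals one outside $\tilde V_{L+1}$, and satisfies $\abs{\Delta\chi}\le c$.
  Using \eqref{Eq_Poincare}, \eqref{Eq_Key}, and \eqref{Eq_Comparison} in turn, we find
  \[
    m(L+1)
    \lesssim\int_{\tilde V}\chi\abs{\nabla_0p}^2
    \le\int_{\tilde V}\big(2\chi\abs{K_j}-u\Delta\chi\big)
    \lesssim e^{-\delta L}+m(L)-m(L+1).
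  \]
  Hence $m(L+1)\le\vartheta\,(m(L)+e^{-\delta L})$ with $\vartheta=c/(1+c)<1$.
  Iteration proves the claim whenever $4\gamma<\min\{\delta,-\log\vartheta\}$.

  \begin{step}
    All derivatives of $h-\id$ decay at the rate $\gamma$.
  \end{step}

  Let $Z:=\{L<\ell<L+1\}$ with $L_0\le L\le j-2$.
  By interpolation, \eqref{Eq_Ck}, \eqref{Eq_Comparison}, and Step~1,
  \[
    \Abs{h-\id}_{W^{k,2}(Z)}^2
    \le c_k\Abs{h-\id}_{L^2(Z)}\Abs{h-\id}_{W^{2k,2}(Z)}
    \le c_ke^{-2\gamma L}.
  \]
  As $k$ is arbitrary, the Sobolev embedding theorem finishes the proof.
\end{proof}

\section{The limit and its curvature}

By Proposition~\ref{Prop_APriori} and Arzel\`a--Ascoli, a subsequence of $(h_j)$ converges smoothly on compact subsets of $V\setminus S$.
The limit $h$ has determinant one, so it is positive definite.
Since $\omega_j\to\omega$, the metric $H:=H_0h$ is \PHYM{} with respect to $\omega$.
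Since $h-\id$ decays, $H$ is asymptotically translation-invariant.
If $S=\emptyset$, this proves Theorem~\ref{Thm_Main}.
Otherwise $n\ge2$, and we still have to control the curvature near $S$.

\begin{prop}
  For every $L>L_0$, we have $\int_{V_L\setminus S}\abs{F_H^\circ}_H^2<\infty$.
\end{prop}

\begin{proof}
  Let $j\ge L+1$.
  Because $K_{H_j}=0$, the pointwise identity behind the Bogomolov--L\"ubke inequality \cite[Chapter IV, \S4]{Kob} reads
  \[
    \abs{F^\circ_{H_j}}^2_{H_j,\omega_j}\,\omega_j^n
    =n(n-1)\tr(F^\circ_{H_j}\wedge F^\circ_{H_j})\wedge\omega_j^{n-2}.
  \]
  Set $T_j:=h_j^{-1}\del_0h_j$.
  Since $\tr F_{H_j}=\tr F_{H_0}$, we have
  \[
    \tr(F^\circ_{H_j}\wedge F^\circ_{H_j})=\tr(F^\circ_{H_0}\wedge F^\circ_{H_0})+\rd\,\CS_j,
    \qquad
    \CS_j:=2\int_0^1\tr(T_j\wedge F_{\nabla_0+tT_j})\,\rd t.
  \]
  Stokes' theorem gives
  \[
    \frac1{n(n-1)}\int_{\tilde V_L}\abs{F^\circ_{H_j}}^2_{H_j,\omega_j}\,\omega_j^n
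    =\int_{\tilde V_L}\tr(F^\circ_{H_0}\wedge F^\circ_{H_0})\wedge\omega_j^{n-2}
    +\int_{\del V_L}\CS_j\wedge\omega^{n-2}.
  \]
  The first term on the right is a polynomial in $1/j$, and hence bounded.
  The second is bounded by Proposition~\ref{Prop_APriori}.
  The claim now follows from Fatou's lemma.
\end{proof}

To control the trace of the curvature, recall that $\det\sE=(\Lambda^r\sE)^{**}$ is a line bundle on all of $V$ \cite[Chapter V, \S6]{Kob}.
Give it a smooth metric which agrees with $\det H_0$ outside a compact set.
Multiply $H$ by the positive function on $V\setminus S$ for which $\det H$ becomes this metric.
This changes neither $F_H^\circ$, nor its norm, nor $H$ near infinity.
Afterwards $\tr F_H$ extends smoothly over $V$, and so $\abs{F_H}\in L^2_\loc(V)$.
The proof of Theorem~\ref{Thm_Main} is complete.\qed

\appendix

\section{The interior estimate}

The passage from $C^0$ to $C^k$ bounds is known \cite[Proposition 1]{BS}.
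We include a short proof, based on the analogue for bundles of Calabi's third order computation.
This computation is also known; see, for example, \cite[Section 2]{WZ} and \cite[Section 2]{HWZ}.

\begin{prop}
  \label{Prop_Interior}
  Let $H_0$ and $H=H_0h$ be Hermitian metrics on a holomorphic bundle of rank $r$ over a coordinate ball $B_{3\rho}$ in a K\"ahler manifold.
  Suppose that $K_H=0$ and $\det h=1$, and that $p:=h/\tr h$ and $h$ satisfy
  \[
    \sup_{B_{3\rho}}\tr h+\int_{B_{3\rho}}\abs{\nabla_0p}^2\le M.
  \]
  Then $\Abs{h}_{C^k(B_\rho)}$ is bounded in terms of $k$, $r$, $\rho$, $M$, and bounds for the K\"ahler metric, for $F_{H_0}$, and for their derivatives.
\end{prop}

\begin{proof}
  In this proof, constants may depend on the quantities just listed.
  Since $\det h=1$, both $h$ and $h^{-1}$ are bounded.
  Hence so is $p^{-1}$, and the norms defined by $H$ and $H_0$ are comparable.
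  Set $T:=h^{-1}\del_0h$.

  \setcounter{step}{0}
  \begin{step}
    We have $\abs{T}\le c$ on $B_{2\rho}$.
  \end{step}

  Let $\nabla$ be $\nabla_H$ coupled with the Levi-Civita connection.
  In holomorphic normal coordinates at a point, \eqref{Eq_Change} says that $\nabla_{\bar a}T_b=(F_H-F_{H_0})_{\bar ab}$.
  By the Bianchi identity,
  \[
    \sum_a\nabla_a\nabla_{\bar a}T_b
    =\sum_a\nabla_b(F_H)_{\bar aa}-\sum_a\nabla_a(F_{H_0})_{\bar ab}.
  \]
  The first sum on the right is bounded, because $\Lambda F_H=\frac1r\tr(\Lambda F_{H_0})\,\id$.
  The second is $O(1+\abs{T})$, because $\nabla_H=\nabla_0+[T,\cdot\,]$ on endomorphisms.
  As $\Lambda F_H$ is central, $\sum_a[\nabla_a,\nabla_{\bar a}]T$ involves only the Ricci curvature and is $O(\abs{T})$.
  Therefore $\abs{\nabla^*\nabla T}\lesssim1+\abs{T}$, and
  \[
    \Delta\abs{T}_H^2\le2\operatorname{Re}\langle\nabla^*\nabla T,T\rangle_H\lesssim1+\abs{T}_H^2.
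  \]
  Since $T$ is trace-free, \eqref{Eq_T} shows that $T=(p^{-1}\del_0p)^\circ$.
  Hence $\int_{B_{3\rho}}\abs{T}_H^2\le c$.
  Now apply \eqref{Eq_MeanValue} with $\alpha=1$ on balls of radius comparable to $\rho$.

  \begin{step}
    We bound the higher derivatives.
  \end{step}

  By Step~1, $\del_0h=hT$ and its adjoint $\delbar h$ are bounded on $B_{2\rho}$.
  By \eqref{Eq_Change},
  \[
    i\Lambda\delbar\del_0h=i\Lambda(\delbar h\wedge h^{-1}\del_0h)-hK_{H_0}.
  \]
  The operator on the left is linear and elliptic, and the right-hand side is bounded.
  Interior $W^{2,q}$ estimates with $q$ large bound $h$ in $C^{1,1/2}$ on a smaller ball.
  Repeated use of the Schauder estimates then bounds $h$ in $C^k(B_\rho)$ for every $k$.
\end{proof}

\end{document}
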